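\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Tor-vanishing over generalized Golod rings]
{An elementary proof of a Tor-vanishing theorem for generalized Golod rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
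Consider finitely generated modules $M$, $N$ over a local ring $R$ with
$\Tor^R_i(M,N)=0$ for $i\gg0$. Shekhar and Gupta showed that if $R$ is
generalized Golod, then $M$ or $N$ has curvature $0$ or $1$. Their proof rests
on Avramov's theorem that all modules over such a ring have rational Poincar\'e
series with a common denominator.

We prove their theorem directly from the definition of a generalized Golod ring
by Massey operations, and find that the Betti numbers of $M$ or $N$ are bounded
by a polynomial. The ingredients are Golod's resolution, a count of monomials
and an inequality for partial sums, all proved here in full. Neither rationality
nor any result on singularities of power series is used.
\end{abstract}

\maketitle

\section{Introduction}
Fix a commutative Noetherian local ring $R$ with residue field $k$, and finitely
generated $R$-modules $M$ and $N$. The condition $\Tor^R_i(M,N)=0$ for $i\gg0$
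often forces one of the two modules to have a small free resolution. If it
always forces one of them to have finite projective dimension, then $R$ is said
to have the Tor-vanishing property. Huneke and Wiegand \cite{HW} established
this property for hypersurfaces, and Jorgensen \cite{Jor} for Golod rings.
Kobayashi and Mifune \cite{KM} recently showed that Golod rings have the stronger
property of uniform dominance.

The generalized Golod rings of Avramov \cite{Av94} include all Golod rings and
all complete intersections. They need not have the Tor-vanishing property, as
complete intersections of codimension at least two show \cite{Sega}. Lyle and
Monta\~no \cite{LM} proved that they do have it under a suitable bound on the
multiplicity. Shekhar and Gupta then found a statement valid for the whole class.
It is phrased in terms of curvature, the exponential growth rate of the Betti
numbers (see Definition \ref{def:curv}).

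\begin{theoremx}[Shekhar and Gupta, \cite{SG}]\label{thmA}
If $R$ is generalized Golod and $\Tor^R_i(M,N)=0$ for $i\gg0$, then
$\{\curv_RM,\curv_RN\}\cap\{0,1\}\neq\emptyset$.
\end{theoremx}

The proof in \cite{SG}, which is the only one we know of, invokes three outside
results. The main one is Avramov's theorem \cite{Av94} that the Poincar\'e series
$P^R_M(t)$ of all $R$-modules are rational, with an explicit common denominator.
The others are Pringsheim's theorem on power series with non-negative
coefficients, and the characterization of complete intersections by
$\curv_Rk\le1$. We give a self-contained proof that uses none of them. It yields
the theorem in the following form (see Theorem \ref{main}).

\begin{theoremx}\label{thmB}
If $R$ is generalized Golod and $\Tor^R_i(M,N)=0$ for $i\gg0$, then the Betti
numbers of $M$ or those of $N$ are bounded by a polynomial.
\end{theoremx}

Theorem \ref{thmA} follows at once. Granting Avramov's theorem, the two
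statements are equivalent, so our contribution is the proof.

Here is the idea. The ring determines a series $v(t)$ with non-negative
coefficients, and a long exact sequence shows that $f_M=(1-v)P^R_M$ has
polynomially bounded coefficients for every $M$. Apart from an easy case, there
is a number $\rho\in(0,1)$ with $v(\rho)=1$. When all higher Tor modules vanish,
one has $f_Mf_N=(1-v)f_{M\otimes_RN}$, so one of the factors, say $f_M$, vanishes
at $\rho$. The $n$-th partial sum of $f_M(\rho)$ is then the negative of its tail,
hence at most $\rho^n$ times a polynomial in $n$. This partial sum is also at
least $\rho^n$ times the $n$-th Betti number of $M$, and the theorem follows.

Several of the ideas are borrowed. The resolution in Proposition \ref{golod} is
Golod's construction \cite{Gol}, as extended by Gulliksen \cite{Gul} and Levin
\cite{Lev}; compare \cite[\S5.2]{Av98}. Lemma \ref{bound} is a weak form of the
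rationality theorems of Ghione and Gulliksen \cite{GG} for Golod rings and of
Avramov \cite{Av94}. The formula $P^R_{M\otimes_RN}=P^R_MP^R_N$ was applied to
vanishing problems by Miller \cite{Mil} and \c{S}ega \cite{Sega}, and the idea of
examining it at $\rho$ is that of Shekhar and Gupta. The rearrangement in
\eqref{eq:partial} is a familiar device of renewal theory; compare \cite{EFP}.
What we add is the observation that, with this device, a crude estimate can take
the place of rationality.

Section \ref{sec:prelim} contains the definitions and Golod's resolution.
Theorem \ref{thmB} is proved in Section \ref{sec:main}. In Section
\ref{sec:appl} we obtain two further known results from the same inequality.

{\bf Throughout, $(R,\m,k)$ is a commutative Noetherian local ring, and $M$, $N$
are finitely generated $R$-modules. Tensor products are taken over $R$, length is
denoted by $\ell$, and $|a|$ is the degree of a homogeneous element $a$.}

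\section{Preliminaries}\label{sec:prelim}
This section fixes terminology and presents the one construction that we need.
Our general reference for DG algebras is \cite{Av98}.

\begin{definition}[Betti numbers, Poincar\'e series, curvature]\label{def:curv}
We write
\begin{gather*}
\beta_n(M)=\dim_k\Tor^R_n(k,M),\qquad P^R_M(t)=\sum_{n\ge0}\beta_n(M)t^n,\\
\curv_RM=\limsup_{n\to\infty}\beta_n(M)^{1/n}.
\end{gather*}
\end{definition}

\begin{definition}[Polynomially bounded series]
A real power series $\sum a_nt^n$ is \emph{polynomially bounded} if there are
constants $C$ and $r$ with $|a_n|\le C(n+1)^r$ for all $n\ge0$.
\end{definition}

Such series converge absolutely on $[0,1)$, so an identity between products of
them may be evaluated at any point of that interval. If $P^R_M$ is polynomially
bounded, then $\curv_RM\le1$. Since Betti numbers are integers, this means that
$\curv_RM\in\{0,1\}$.

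Let $R\langle X\rangle$ be the acyclic closure of $k$; see
\cite[\S6.3]{Av98}. It is obtained from $R$ by adjoining a finite set $X_i$ of
variables in each degree $i\ge1$, exterior for odd $i$ and divided power for even
$i$. The subalgebra $K=R\langle X_1\rangle$ is the Koszul complex on a minimal
generating set of $\m$. For $s\ge1$, the DG subalgebra
$U=R\langle X_{\le s}\rangle$ is a complex of finite free $R$-modules with
$H_0(U)=k$. Hence each $H_i(U)$ is a finite dimensional $k$-vector space.

\begin{definition}[Trivial Massey operations, generalized Golod rings]
Let $B$ be a homogeneous $k$-basis of $H_{\ge1}(U)$, and write
$\overline a=(-1)^{|a|+1}a$. A \emph{trivial Massey operation} on $U$ assigns to
each sequence $h_1,\dots,h_p$ in $B$, with $p\ge1$, an element
$\gamma(h_1,\dots,h_p)\in U$ of degree $p-1+\sum|h_i|$, in such a way that
$\gamma(h)$ is a cycle in the class $h$ and
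\begin{equation}\label{eq:massey}
d\gamma(h_1,\dots,h_p)=\sum_{i=1}^{p-1}
\overline{\gamma(h_1,\dots,h_i)}\,\gamma(h_{i+1},\dots,h_p).
\end{equation}
The ring $R$ is \emph{generalized Golod} if $U=R\langle X_{\le s}\rangle$ has a
trivial Massey operation for some $s\ge1$.
\end{definition}

In \cite{SG} the operation is given on all sequences of classes; we need only its
restriction to a basis. Golod rings are the case $s=1$. Allowing $s=0$ would add
nothing, since it forces $\m^2=0$ and such rings are Golod.

From now on $R$ is generalized Golod, and $U$, $B$, $\gamma$ are fixed. Let $V$ be
the graded free $R$-module with one basis element $[h]$ of degree $|h|+1$ for each
$h\in B$. We regard $V$ as a complex with zero differential. Note that $V_i=0$ for
$i\le1$. The next result is classical \cite{Gol,Gul,Lev}, and we include its
proof.

\begin{proposition}\label{golod}
There is a free resolution $F$ of $k$ that fits into an exact sequence of
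complexes of free $R$-modules
\begin{equation}\label{eq:ses}
0\longrightarrow U\longrightarrow F\longrightarrow F\otimes V\longrightarrow0.
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be the free graded $U$-module on the words $[h_1|\cdots|h_p]$, where
$p\ge0$ and $h_i\in B$. Such a word has degree $\sum(|h_i|+1)$. Put
\[
d[h_1|\cdots|h_p]=\sum_{j=1}^p\gamma(h_1,\dots,h_j)\,[h_{j+1}|\cdots|h_p],
\]
and extend $d$ to $F$ by the rule $d(ux)=(du)x+(-1)^{|u|}u\,dx$ for $u\in U$. Then
$d^2$ is $U$-linear. The coefficient of $[h_{j+1}|\cdots|h_p]$ in
$d^2[h_1|\cdots|h_p]$ is
\[
d\gamma(h_1,\dots,h_j)-\sum_{i=1}^{j-1}
\overline{\gamma(h_1,\dots,h_i)}\,\gamma(h_{i+1},\dots,h_j),
\]
which vanishes by \eqref{eq:massey}. Thus $F$ is a complex.

The multiples of the empty word form a subcomplex, which we identify with $U$.
Modulo $U$ the term $j=p$ of the differential disappears, and the other terms
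leave the last letter untouched. Splitting off the last letter therefore gives an
isomorphism of complexes $F/U\cong F\otimes V$. This is \eqref{eq:ses}.

Since $F$ and $U$ agree in degrees at most $1$, we have $H_0(F)=k$. Let $n\ge1$,
and assume that $H_i(F)=0$ for $0<i<n$. Then $H_n(F\otimes V)=k\otimes V_n$, so
\eqref{eq:ses} gives an exact sequence
\[
H_n(U)\longrightarrow H_n(F)\longrightarrow k\otimes V_n
\longrightarrow H_{n-1}(U).
\]
The equality $d[h]=\gamma(h)$ shows that the first map is zero. It also shows that
the last map sends $1\otimes[h]$ to $h$, and so is injective. Hence $H_n(F)=0$.
\end{proof}

\section{Main Results}\label{sec:main}
Put $v_i=\rank_RV_i$. Thus $v_0=v_1=0$, and $v_i=\dim_kH_{i-1}(U)$ for $i\ge2$.
We work with the formal power series
\[
v(t)=\sum_{i\ge0}v_it^i,\qquad
f_M(t)=(1-v(t))P^R_M(t)=\sum_{n\ge0}a_n(M)t^n.
\]
The first lemma says that multiplication by $1-v$ removes all exponential growth
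from a Poincar\'e series.

\begin{lemma}\label{bound}
The series $v$ is polynomially bounded, and so is $f_M$ for every $M$.
\end{lemma}

\begin{proof}
The $K$-module $U$ is free on the divided power monomials in the variables
$X_2\cup\dots\cup X_s$. If there are $r$ such variables, then at most $(n+1)^r$
monomials have degree at most $n$. Let $U^{(j)}$ be the $K$-span of the monomials
of degree at most $j$. The differential lowers degrees, so it sends a monomial of
degree $j$ into $U^{(j-1)}$. Hence $U^{(j)}$ is a subcomplex, and
$U^{(j)}/U^{(j-1)}$ is a direct sum of copies of $K$ shifted by $j$, one for each
monomial of degree $j$. The induced filtration of $U\otimes M$ gives
\begin{equation}\label{eq:count}
\ell\bigl(H_n(U\otimes M)\bigr)\le C(n+1)^r,
\qquad\text{where } C=\ell\bigl(H(K\otimes M)\bigr).
\end{equation}
Here $C$ is finite, because $H(K\otimes M)$ is finitely generated and killed by
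$\m$. The case $M=R$ proves the assertion about $v$.

The sequence \eqref{eq:ses} splits in each degree, so it stays exact after
tensoring with $M$. In homology we get exact sequences
\[
H_n(U\otimes M)\to\Tor^R_n(k,M)\xrightarrow{\theta_n}
\bigoplus_i\Tor^R_{n-i}(k,M)\otimes V_i\to H_{n-1}(U\otimes M).
\]
Counting dimensions, we find
\[
a_n(M)=\beta_n(M)-\sum_iv_i\beta_{n-i}(M)
=\dim_k\ker\theta_n-\dim_k\coker\theta_n.
\]
By exactness and \eqref{eq:count}, both dimensions on the right are at most
$C(n+1)^r$. Therefore $|a_n(M)|\le C(n+1)^r$.
\end{proof}

We now choose a number $\rho\in(0,1]$. If $\sum v_i\le1$, put $\rho=1$. Otherwise
the function $v$, which is continuous on $[0,1)$ and vanishes at $0$, exceeds $1$
near $1$. We then take $\rho\in(0,1)$ with $v(\rho)=1$. In both cases
$\sum v_i\rho^i\le1$.

\begin{lemma}\label{tail}
If $\rho=1$, or if $\rho<1$ and $f_M(\rho)=0$, then $P^R_M$ is polynomially
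bounded.
\end{lemma}

\begin{proof}
For any module $M$, collecting the terms that contain $\beta_j(M)$ gives
\begin{equation}\label{eq:partial}
\sum_{i=0}^na_i(M)\rho^i
=\sum_{j=0}^n\beta_j(M)\rho^j\Bigl(1-\sum_{i=1}^{n-j}v_i\rho^i\Bigr)
\ \ge\ \beta_n(M)\rho^n.
\end{equation}
Indeed, every expression in parentheses is non-negative, and the one with $j=n$
equals $1$.

By Lemma \ref{bound} we have $|a_i(M)|\le C(i+1)^r$. If $\rho=1$, then
\eqref{eq:partial} gives $\beta_n(M)\le C(n+1)^{r+1}$. If $\rho<1$ and
$f_M(\rho)=0$, then the left side of \eqref{eq:partial} equals
$-\sum_{i>n}a_i(M)\rho^i$. Dividing by $\rho^n$ and using
$n+j+1\le(n+1)(j+1)$, we obtain
\[
\beta_n(M)\le\sum_{j\ge1}|a_{n+j}(M)|\,\rho^j
\le C(n+1)^r\sum_{j\ge1}(j+1)^r\rho^j.
\]
The last sum is finite and does not depend on $n$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $R$ is generalized Golod and that $\Tor^R_i(M,N)=0$ for $i\gg0$. Then
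$P^R_M$ or $P^R_N$ is polynomially bounded. In particular, $\curv_RM$ or
$\curv_RN$ belongs to $\{0,1\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{tail} we may assume that $\rho<1$, so that $v(\rho)=1$. Passing to a
syzygy of $M$ only shifts its Betti sequence, so we may also assume that
$\Tor^R_i(M,N)=0$ for all $i\ge1$. The tensor product of minimal free resolutions
of $M$ and $N$ is then a minimal free resolution of $M\otimes N$. Hence
$P^R_MP^R_N=P^R_{M\otimes N}$, and multiplication by $(1-v)^2$ gives
\[
f_M\,f_N=(1-v)\,f_{M\otimes N}.
\]
Lemma \ref{bound} allows us to evaluate this identity at $\rho$. We get
$f_M(\rho)f_N(\rho)=0$, so Lemma \ref{tail} applies to $M$ or to $N$.
\end{proof}

This completes the proof of Theorems \ref{thmA} and \ref{thmB}.

\begin{remark}
In our notation, the theorem of Avramov used in \cite{SG} says that $v$ and $f_M$
are rational functions whose denominators are products of factors $1-t^{2i}$.
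This is an exact description of the numbers
$\dim_k\ker\theta_n-\dim_k\coker\theta_n$ for large $n$. Lemma \ref{bound} only
bounds them, and for that it needs no information about the maps $\theta_n$. The
inequality \eqref{eq:partial} replaces both Pringsheim's theorem and the
comparison of orders of poles.
\end{remark}

The applications in \cite{SG} go through the following criterion, where the
polynomial $D$ is taken to be Avramov's denominator.

\begin{corollary}[\cite{SG}]
Suppose that $R$ is generalized Golod, and that there is a polynomial $D$ with
$D(1)\ne0$ such that $DP^R_M$ is a polynomial for every $M$. Then $R$ has the
Tor-vanishing property.
\end{corollary}

\begin{proof}
Let $\Tor^R_i(M,N)=0$ for $i\gg0$. By Theorem \ref{main} we may assume that
$P^R_M$ converges on $[0,1)$. As $D(1)\neq0$, it has a finite limit at $1$. Thus
$\sum\beta_n(M)<\infty$, and $M$ has finite projective dimension.
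\end{proof}

In a small case the number $f_M(\rho)$ can be computed by hand.

\begin{example}
Let $R=k[x,y]/(x,y)^2$ and $U=K$. Then $v=3t^2+2t^3$, so $1-v=(1+t)^2(1-2t)$ and
$\rho=1/2$. The first syzygy of any module $M$ is a $k$-vector space, whence
$P^R_M=\beta_0(M)+\beta_1(M)\,t/(1-2t)$. It follows that
$f_M(\rho)=\frac98\beta_1(M)$, which is zero exactly when $M$ is free.
\end{example}

\section{Applications}\label{sec:appl}
The inequality \eqref{eq:partial} holds for every module, and it has uses beyond
Theorem \ref{main}.

\subsection{Recovering old results}
The first result below is the main intermediate step in \cite{SG}. For earlier
work on the growth of Betti numbers over generalized Golod rings, see Sun
\cite{Sun}.

\begin{proposition}[\cite{SG}]
Over a generalized Golod ring $R$, the curvature of any module $M$ equals $0$, $1$
or $\curv_Rk$.
\end{proposition}

\begin{proof}
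Suppose that $\curv_RM>1$. By Lemma \ref{tail}, we have $\rho<1$ and
$f_M(\rho)\ne0$. Since $f_M=(1-v)P^R_M$ and $v(\rho)=1$, the series $P^R_M$ must
diverge at $\rho$. Hence $\curv_RM\ge1/\rho$. Next, \eqref{eq:partial} applied to
$k$ shows that the sequence $\beta_n(k)\rho^n$ is bounded, so
$\curv_Rk\le1/\rho$. Finally, $\curv_RM\le\curv_Rk$ holds over every local ring
\cite[Proposition 4.2.4]{Av98}. Thus $\curv_RM=\curv_Rk=1/\rho$.
\end{proof}

In the second result, regular rings are counted among the hypersurfaces. Thus $R$
is a hypersurface precisely when $\dim_kH_1(K)\le1$.

\begin{proposition}[Jorgensen, \cite{Jor}]
A Golod ring that is not a hypersurface has the Tor-vanishing property.
\end{proposition}

\begin{proof}
Take $U=K$. Then $v_2\ge2$, so $\rho<1$. Since $K$ is a bounded complex, the maps
$\theta_n$ in the proof of Lemma \ref{bound} are bijective for $n\gg0$. Hence
$f_M$ is a polynomial for every $M$.

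Now let $\Tor^R_i(M,N)=0$ for $i\gg0$. By the proof of Theorem \ref{main}, after
passing to a syzygy and possibly exchanging the modules, we have $f_M(\rho)=0$. The
left side of \eqref{eq:partial} is then zero for $n\gg0$, and therefore so is
$\beta_n(M)$.
\end{proof}

\end{document}
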